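\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{prb}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\RRA{\mathsf{RRA}}
\newcommand\CRA{\mathsf{CRA}}
\newcommand\MRA{\mathsf{MRA}}
\newcommand\RA{\mathsf{RA}}
\newcommand\f[1]{\mathfrak{#1}}
\newcommand\cv{^{\smallsmile}}
\newcommand\id{1\textnormal{'}}
\newcommand\di{0\textnormal{'}}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[The variety generated by the measurable relation algebras]{The variety generated by the\\ measurable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Givant and Andr\'eka proved that the coset relation algebras, which are the algebras embeddable into atomic measurable relation algebras, form a variety $\CRA$ that is not finitely axiomatizable. They asked whether this variety contains all measurable relation algebras, atomic or not.

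We show that it does not: the algebras embeddable into measurable relation algebras form a strictly larger variety $\MRA$. We then show that each of the inclusions $\RRA\subset\CRA\subset\MRA\subset\RA$ is undecidable, in the sense that no algorithm can tell whether a given finite member of the larger variety belongs to the smaller one. In particular, no finite set of sentences of first-order or higher-order logic defines $\CRA$, even within $\MRA$.
\end{abstract}

\maketitle

\section{Introduction}

An atom $x$ below the identity element of a relation algebra is \emph{measurable} when its square $x;1;x$ is a sum of functional elements, and the algebra is \emph{measurable} when its identity element is a sum of such atoms \cite{giv1}. Those measurable algebras that are complete and atomic can be described by systems of groups, quotient isomorphisms and cosets \cite{ag,ga}. The algebras embeddable into them are the \emph{coset relation algebras}.

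Givant and Andr\'eka \cite{gv} proved that the class $\CRA$ of coset relation algebras is a variety. It lies strictly between the variety $\RRA$ of representable relation algebras and the variety $\RA$ of all relation algebras. They also proved that no class between $\RRA$ and $\CRA$ is finitely axiomatizable, or axiomatizable by universal sentences in finitely many variables. Their paper ends with two problems. The first asks whether $\RRA$ is finitely axiomatizable over $\CRA$. A negative answer follows from work of Hodkinson \cite{ho}, who extended a construction of Andr\'eka, Givant and N\'emeti \cite{agn} to obtain finite non-representable measurable algebras satisfying any given finite set of equations true in $\RRA$. The second, Problem 4.13, asks whether $\CRA$ is the variety generated by all measurable relation algebras. To our knowledge it has remained open.

In this paper we solve the second problem, and strengthen the theorems on finite axiomatizability to theorems on undecidability. Let $\MRA$ be the class of algebras embeddable into measurable relation algebras. It is a variety (Theorem~\ref{T:var}), and it has a finite member that is not a coset relation algebra (Theorem~\ref{T:proper}). In fact,
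\[\RRA\subset\CRA\subset\MRA\subset\RA,\]
and \emph{for each of these three inclusions, it is undecidable whether a finite member of the larger variety belongs to the smaller one} (Theorem~\ref{T:main}). The smaller variety may be replaced by any of its subclasses that includes $\RRA$. The non-finite axiomatizability of $\CRA$, and that of $\RRA$ over $\CRA$, are immediate consequences. The theorem of \cite{gv} on the number of variables also extends from $\CRA$ to $\MRA$ (Corollary~\ref{C:vars}).

The closest earlier undecidability result is the theorem of Hirsch and Hodkinson \cite{hh01} for the inclusion $\RRA\subset\RA$. We borrow their idea of encoding a tiling so that it can be recovered only with the help of an additional point. Their recovery uses a representation, which is not available here; ours uses a single functional element. The separation of $\CRA$ from $\MRA$ rests on a structure theorem (Theorem~\ref{T:frac}) which says that finitely additive measures can stand in for the scaffolds that non-representable coset algebras lack, whatever the groups involved may be.

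The basic facts about relation algebras used below can be found in the books of Givant \cite{giv18,giv18b}, Hirsch and Hodkinson \cite{hh02}, and Maddux \cite{ma06}.

\section{Measurable relation algebras}

We write $\di$ for the complement of $\id$. In every relation algebra,
\begin{equation}\label{Eq:am}
(a;b)\cdot(c;d)\ne0\quad\text{implies}\quad(a\cv;c)\cdot(b;d\cv)\ne0.
\end{equation}
Think of atoms $a,b,c$ with $c\le a;b$ as the sides of a \emph{triangle} whose vertices are subidentity atoms. In an atomic algebra, \eqref{Eq:am} says that two triangles with a common side can be completed to a tetrahedron.

For a measurable atom $x$, the non-zero functional elements below $x;1;x$ are atoms and form a group $G_x$ with identity element $x$ \cite[Section 3]{ga}. Measurability is preserved by direct products and by completions \cite{mo70}. Measurability and atomicity are both preserved by relativization to an equivalence element, that is, an element $E$ with $E\cv=E$ and $E;E\le E$.

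A \emph{scaffold} in a simple algebra is a system of atoms $a_{xy}\le x;1;y$, indexed by the pairs of subidentity atoms, such that $a_{xx}=x$, $a_{yx}=a_{xy}\cv$ and $a_{xz}\le a_{xy};a_{yz}$. We use three results of Givant and Andr\'eka.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item[(i)] $\CRA$ is a variety, and consists of the algebras embeddable into atomic measurable relation algebras \cite[Theorem 3.1 and its proof]{gv}.
\item[(ii)] A measurable algebra whose groups $G_x$ are all finite is atomic \cite[Theorem 8.3]{ga}.
\item[(iii)] A simple atomic measurable algebra with a scaffold is representable \cite[Theorem 7.6 and Corollary 7.7]{ga}.
\end{enumerate}
\end{theorem}

For subidentity atoms $x,y$ of a simple atomic measurable algebra, let $A_{xy}$ be the set of atoms below $x;1;y$. The next lemma is also part of the theory in \cite{ga}; we include the short proof.

\begin{lm}[Orbit Lemma]\label{L:orbit}
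The groups $G_x$ and $G_y$ act transitively on $A_{xy}$, from the left and from the right respectively. All $a\in A_{xy}$ have the same stabilizer $H_{xy}$ in $G_x$. It is a normal subgroup, $a;a\cv=\sum H_{xy}$, and $H_{xx}$ is trivial. If $a\in A_{xy}$ and $b\in A_{yz}$, and $c$ is an atom below $a;b$, then the set of all atoms below $a;b$ is $H_{xy};c=c;H_{zy}$.
\end{lm}

\begin{proof}
For $a,a'\in A_{xy}$ and $g\in G_x$, the cycle law shows that the atom $g;a$ equals $a'$ just in case $g\le a';a\cv$. This gives transitivity and the formula for $a;a\cv$. The left action commutes with the transitive right action, so every stabilizer is the kernel of the left action. If $c\le a;b$, then $b\le a\cv;c$, and hence $a;b\le a;a\cv;c=\sum H_{xy};c$. Conversely, $h;c\le h;a;b=a;b$ for $h\in H_{xy}$. The remaining equality is dual.
\end{proof}

We also need matrix algebras. Let $\f A$ be complete, simple and measurable. Let $\langle e_u:u\in U\rangle$ be a non-empty system in which each $e_u$ is either a non-zero subidentity element or the unit $1$. Define $\f A[U]$ to consist of the $U\times U$ matrices $r$ over $\f A$ with $r_{uv}=e_u;r_{uv};e_v$. The Boolean operations are entrywise, relative to the unit $(e_u;1;e_v)$. The identity element is the diagonal matrix $(e_u)$, and
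\[(r\cv)_{uv}=r_{vu}\cv,\qquad (r;s)_{uv}=\textstyle\sum_w r_{uw};s_{wv}.\]

\begin{lm}[Matrix Lemma]\label{L:matrix}
$\f A[U]$ is a simple measurable relation algebra. It is atomic if $\f A$ is atomic, and representable if $\f A$ is the algebra of all relations on a set.
\end{lm}

\begin{proof}
The axioms and simplicity follow entrywise from those of $\f A$, by complete distributivity. If $e_u\le\id$, the square at $u$ is a copy of the square $e_u;1;e_u$ of $\f A$. If $e_u=1$, its only entries are $0$ and $1$, so it contributes one measurable atom with a trivial group. This proves measurability. The entries allowed in each position form an atomic Boolean algebra if $\f A$ is atomic. In the last case all groups are trivial, so the rectangles $x;1;y$ form a scaffold.
\end{proof}

\section{The variety generated by the class of measurable relation algebras}

The first theorem has essentially the same proof as its atomic counterpart in \cite{gv}.

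\begin{theorem}\label{T:var}
$\MRA$ is a variety. Each of its simple members is embeddable into a simple measurable algebra.
\end{theorem}

\begin{proof}
The class $\mathsf L$ of simple measurable algebras is first-order definable, and subalgebras of simple relation algebras are simple. By J\'onsson's lemma, every subdirectly irreducible member of the variety generated by $\mathsf L$ embeds into a member of $\mathsf L$. That variety therefore consists of the algebras embeddable into products of members of $\mathsf L$. Such products are measurable. Conversely, the completion of a measurable algebra is the product of its relativizations to the distinct ideal elements $1;x;1$, with $x$ a subidentity atom, and these belong to $\mathsf L$.
\end{proof}

The same decomposition shows that a simple member of $\CRA$ embeds into a simple atomic measurable algebra.

The \emph{Lyndon algebra} \cite{l61} of a finite line with $n\ge4$ points has these points and $\id$ as its atoms. All atoms are self-converse, $p;p=p+\id$, and for distinct points $p,q$ the product $p;q$ is the sum of the other points.

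\begin{theorem}\label{T:lyndon}
If the Lyndon algebra of a finite line is in $\MRA$, then it is representable.
\end{theorem}

\begin{proof}
Suppose it is a subalgebra of a simple measurable algebra $\f A$. We first show that each $G_x$ is finite. Otherwise there are a point $p$ and distinct $g_1,\dots,g_n\in G_x$ below $p$. Take a point $q\ne p$. Left translations are Boolean automorphisms below $x;1$, so there is a non-zero $a\le x;q$ such that each $g_i\cv;a$ is below a single atom $q_i$ of the Lyndon algebra. These atoms are points other than $p$, so $q_i=q_j$ for some $i\ne j$. Then
\[g_i\cv;g_j\le(g_i\cv;a;a\cv;g_j)\cdot(p;p)\le(q_i+\id)\cdot(p+\id)=\id,\]
which is a contradiction. By Theorem~\ref{T:known}(ii), $\f A$ is atomic.

Suppose $H_{xy}$ contains an element $h\ne x$, and let $p$ be the point above $h$. Since $h\le a;a\cv$ for every $a\in A_{xy}$, each such $a$ is below $p$. Thus
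\begin{equation}\label{Eq:ly}
x;1;y\le p,\qquad x;1;x\le p+\id,\qquad y;1;y\le p+\id.
\end{equation}
We claim that $G_y$ is trivial. Assume not. Choose a subidentity atom $v$ with $x;1;v\not\le p+\id$; then also $y;1;v\not\le p+\id$. The square of an atom with a non-trivial group is below $q+\id$ for at most one point $q$. Hence \eqref{Eq:ly}, applied to the pairs $(x,v)$ and $(v,y)$, shows that $H_{xv}$ and $H_{vy}$ must be trivial. For $a\in A_{xv}$ and $b\in A_{vy}$ we now have $(a;b);(a;b)\cv=x$, so $H_{xy}$ is trivial. This contradiction proves the claim.

Consequently, the atoms in $A_{xy}$ are bijections whenever $G_x$ and $G_y$ are both non-trivial. Fix $z$ with $G_z$ non-trivial, if there is one, and choose $a_x\in A_{zx}$ for each $x$. Put $a_{xy}=a_x\cv;a_y$ if $G_x$ and $G_y$ are non-trivial, and otherwise let $a_{xy}$ be the atom $x;1;y$. This is a scaffold, so $\f A$ is representable.
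\end{proof}

For $\CRA$ this is Corollary 4.8 of \cite{gv}, and the second half of the proof adapts the argument given there. We have repeated it because the subgroups $H_{xy}$ need not all be trivial, contrary to Theorem 4.6 of that paper. Indeed, the orbits of $\{\pm1\}$ on pairs of points of the plane $\mathbb F_3^2$ are the atoms of a measurable algebra containing a Lyndon algebra, and $H_{xy}=G_x$ when $y$ is the origin.

\begin{cor}\label{C:vars}
No class $\mathsf K$ with $\RRA\subseteq\mathsf K\subseteq\MRA$ is axiomatizable by universal sentences in finitely many variables.
\end{cor}

\begin{proof}
For each $k$, J\'onsson \cite[proof of Theorem 3.5.6]{J} gives a non-representable Lyndon algebra of a finite line whose $k$-generated subalgebras are representable. It satisfies all universal $k$-variable sentences true in $\mathsf K$, but it is not in $\mathsf K$, by Theorem~\ref{T:lyndon}.
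\end{proof}

\section{$\CRA$ is a proper subvariety of $\MRA$}

We shall construct a finite algebra in $\MRA$ whose non-representability is shown by counting triangles. The main task is to make such counting possible in coset relation algebras. Until the end of Theorem~\ref{T:frac}, fix a simple atomic measurable algebra and a finite non-empty set $I$ of subidentity atoms. For sets $\alpha,\beta$ of atoms, $\alpha;\beta$ denotes the set of atoms below some $a;b$ with $a\in\alpha$ and $b\in\beta$.

A \emph{normal system} is a system $N=\langle N_x:x\in I\rangle$ of normal subgroups of the groups $G_x$ such that $N_x;a=a;N_y$ for all $a\in A_{xy}$. Each such $a$ induces an isomorphism $\varphi_a$ from $G_x/H_{xy}$ to $G_y/H_{yx}$, by the rule $g;a=a;\varphi_a(g)$. The condition says that $\varphi_a$ matches the images of $N_x$ and $N_y$. Hence products $NL$ and commutators $[N,L]$ of normal systems, formed componentwise, are normal systems. The system $G$ of the full groups is normal. By the Orbit Lemma, so are
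\[H^w=\langle H_{xw}:x\in I\rangle\quad(w\in I),\qquad H^T=\textstyle\prod_{w\in T}H^w\quad(T\subseteq I).\]
An \emph{$N$-class} in $A_{xy}$ is a set of the form $N_x;a$. Again by the Orbit Lemma, the product of an $N$-class in $A_{xy}$ and an $N$-class in $A_{yz}$ is a single $NH^y$-class.

A \emph{mean} on a set is a positive linear functional on its bounded real functions that maps the constant function $1$ to $1$.

\begin{df}
An \emph{$N$-star at $x$} is a system $\sigma=\langle\sigma_v:v\in I\rangle$, where $\sigma_v$ is an $N$-class in $A_{xv}$ and $\sigma_x=N_x$. It is \emph{linked} to an $N$-star $\tau$ at $y\ne x$ if $\sigma_v\subseteq\sigma_y;\tau_v$ for all $v\in I$. A \emph{fractional scaffold modulo $N$} consists of a mean $\mu_x$ on the set of $N$-stars at $x$, for each $x\in I$, such that
\[\mu_x(f)\le\mu_y(f')\quad\text{whenever}\quad f(\sigma)\le f'(\tau)\text{ for all linked }\sigma,\tau.\]
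\end{df}

The case $v=x$ of linkage says that $\tau_x=\sigma_y\cv$. A scaffold gives a fractional scaffold modulo the trivial system, with each mean concentrated on one star. There is always a fractional scaffold modulo $G$, since there is just one $G$-star at each $x$. The next two lemmas allow us to make the modulus smaller.

\begin{lm}[Averaging Lemma]\label{L:av}
Let $N\le L$ be normal systems with every $L_x/N_x$ abelian. If there is a fractional scaffold modulo $L$, then there is one modulo $N$.
\end{lm}

\begin{proof}
The abelian group $D=\prod_x L_x/N_x$ acts on the $N$-stars at $x$ by
\[(g\sigma)_v=g_x;\sigma_v;g_v\cv.\]
These actions preserve linkage. Each orbit consists of all the $N$-stars refining one $L$-star, because the components $\sigma_v$ with $v\ne x$ can be moved independently from the right.

Linked $L$-stars $\sigma$ at $x$ and $\tau$ at $y$ have linked refinements. To see this, fix $a\in\sigma_y$. Since $\sigma_y;\tau_v=a;\tau_v$, there are $b_v\in\tau_v$ and $c_v\in\sigma_v$ with $c_v\le a;b_v$. We may take $b_x=a\cv$, $c_x=x$, $b_y=y$ and $c_y=a$. The $N$-classes of the $c_v$ and of the $b_v$ form the required refinements.

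Every abelian group has a translation invariant mean \cite{day}. For a bounded function $f$ on $N$-stars, use a fixed such mean on $D$ to average $g\mapsto f(g\sigma)$. The result depends only on the orbit of $\sigma$, so it defines a function $\bar f$ on $L$-stars. If $f\le f'$ on linked pairs, then $\bar f\le\bar f'$ on linked pairs, by the preceding paragraph. Thus the means $f\mapsto\mu_x(\bar f)$ form a fractional scaffold modulo $N$.
\end{proof}

\begin{lm}[Lifting Lemma]\label{L:lift}
Let $T\subseteq I$ be non-empty. Let $K,L$ be normal systems such that $K\le H^w$ for all $w\in I\setminus T$, and $K\cap LH^T\le L$. If there is a fractional scaffold modulo $LK$, then there is one modulo $L$.
\end{lm}

\begin{proof}
We construct a map $\sigma\mapsto\sigma^*$ from $LK$-stars to $L$-stars that preserves linkage. The images of the given means under this map are then as required.

Put $P=LH^T$. For $x,v\in T$ and any normal system $L'$ with $L\le L'\le P$, the following holds.
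\begin{equation}\label{Eq:meet}
\parbox{.8\textwidth}{An $L'K$-class and a $P$-class in $A_{xv}$ that lie in the same $PK$-class intersect in exactly one $L'$-class.}
\end{equation}
Indeed, identify $A_{xv}$ with $G_x/H_{xv}$. The two classes become cosets of $L'_xK_xH_{xv}$ and of $P_x$. The product of these groups is $P_xK_x$. Their intersection is $L'_xH_{xv}$, by the modular law and the hypothesis $K\cap P\le L$.

The $P$-classes with both ends in $T$ form a connected groupoid under $;$, and so do the $PK$-classes. Call a system $\langle\xi_{uv}:u,v\in T\rangle$ in either groupoid \emph{flat} if $\xi_{uv};\xi_{vw}=\xi_{uw}$ always holds. For each flat system $\xi$ of $PK$-classes, fix a flat system $\xi^*$ of $P$-classes refining it. One is obtained by choosing $t\in T$ and $P$-classes $\beta_v\subseteq\xi_{tv}$, and putting $\xi^*_{uv}=\beta_u\cv;\beta_v$.

An $LK$-star $\sigma$ at $x\in T$ determines the flat system
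\[\xi(\sigma)_{uv}=(P_x;\sigma_u)\cv;(P_x;\sigma_v).\]
For $x,v\in T$, put $\sigma^*_v=\sigma_v\cap\xi(\sigma)^*_{xv}$. This is an $L$-class by \eqref{Eq:meet}, and $\sigma^*_x=L_x$. If $x$ or $v$ is outside $T$, then $K_x\le H_{xv}$, so $\sigma_v$ is already an $L$-class; put $\sigma^*_v=\sigma_v$.

Let $\sigma$ at $x$ be linked to $\tau$ at $y$. We must show that $\sigma_v^*$ is included in the $LH^y$-class $\delta=\sigma^*_y;\tau^*_v$. If one of $x,y,v$ is outside $T$, then $K_x\le H_{xy}H_{xv}$, so $\delta$ is the whole $LKH^y$-class $\sigma_y;\tau_v$, which includes $\sigma_v$. Now let $x,y,v\in T$. Linkage gives $P_x;\sigma_w=(P_x;\sigma_y);(P_y;\tau_w)$ for all $w\in T$, so $\xi(\sigma)$ and $\xi(\tau)$ are the same system $\xi$. Both $\delta$ and $\sigma^*_v$ are therefore included in
\[(\sigma_y;\tau_v)\cap\xi^*_{xv}.\]
By \eqref{Eq:meet} this set is a single $LH^y$-class, so it equals $\delta$.
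\end{proof}

\begin{theorem}[Fractional Scaffold Theorem]\label{T:frac}
Every finite non-empty set $I$ of subidentity atoms in a simple atomic measurable algebra has a fractional scaffold modulo the trivial system.
\end{theorem}

\begin{proof}
Define normal systems $K^W$, for $W\subseteq I$, by
\[K^\varnothing=G,\qquad K^W=\textstyle\prod_{w\in W}[K^{W\setminus\{w\}},H^w]\quad(W\neq\varnothing).\]
By induction, $K^W\le H^w$ for all $w\in W$. In particular $K^I$ is trivial. List the subsets of $I$ as $W_0,\dots,W_m$ in order of non-decreasing size, and put $N^j=\prod_{i\ge j}K^{W_i}$. Then $N^0=G$ and $N^m$ is trivial, so it suffices to pass from $N^j$ to $N^{j+1}$.

Write $N=N^{j+1}$, $K=K^{W_j}$ and $T=I\setminus W_j$. Thus $N^j=NK$ and $[K,H^T]\le N$. The componentwise intersection $Z=K\cap NH^T$ is a normal system. For if $x,y\in T$, then $(NH^T)_x$ includes $H_{xy}$, so the image of $Z_x$ in $G_x/H_{xy}$ is the intersection of the images of $K_x$ and $(NH^T)_x$; and likewise at $y$. If $x$ or $y$ is outside $T$, then the images of $Z_x$ and $Z_y$ are both trivial.

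Put $L=NZ$. Then $LK=NK$ and $K\cap LH^T=Z\le L$, so the Lifting Lemma gives a fractional scaffold modulo $L$. Since $[Z,Z]\le[K,NH^T]\le N$, the Averaging Lemma gives one modulo $N$.
\end{proof}

We turn to the example. Let $i,j,k$ range over $\{1,\dots,9\}$. For $i\ne j$, a \emph{label} for the side $\{i,j\}$ is a two-element subset of $\{1,\dots,9\}\setminus\{i,j\}$. Three labels on the sides of a three-element set $\{i,j,k\}$ form a \emph{covered} triple if at least one of them contains the vertex opposite its side. A label thus behaves like a flexible atom in the sense of \cite{ma06}, but only towards two of the other seven indices.

Define an atom structure as follows. The set $\Omega_{ii}$ is a copy of $\Z\cup\{\infty\}$, with identity atom $0$. For $i\ne j$, the set $\Omega_{ij}$ consists of the $\Z\times\Z$ matrices of labels for $\{i,j\}$. All these sets are taken to be disjoint. Converse negates integers, fixes $\infty$, and transposes matrices. For integers $g,h$ and matrices $A,B$ with matching indices, the products are
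\begin{gather*}
g;h=g+h,\qquad g;\infty=\infty;g=\infty,\qquad \infty;\infty=\Omega_{ii},\\
(g;A)(p,q)=A(p-g,q),\qquad (A;g)(p,q)=A(p,q+g),\\
\infty;A=A;\infty=\Omega_{ij}\qquad(A\in\Omega_{ij}),\\
A;B=\{\infty\}\cup\{g:A=g;B\cv\}\qquad(A\in\Omega_{ij},\ B\in\Omega_{ji}).
\end{gather*}
For distinct $i,j,k$, the product of $A\in\Omega_{ij}$ and $B\in\Omega_{jk}$ consists of those $C\in\Omega_{ik}$ for which every triple $A(p,q)$, $B(q,r)$, $C(p,r)$ is covered. Give $\Omega_{ii}$ the topology of the one-point compactification of $\Z$, and give $\Omega_{ij}$ the product topology.

\begin{lm}\label{L:shift}
The clopen subsets of $\bigcup\Omega_{ij}$ form a simple measurable relation algebra~$\f S$.
\end{lm}

\begin{proof}
The identity and cycle laws hold for the atom structure by inspection, and translating a triangle by an integer at one vertex gives a triangle. For associativity, we must complete triangles $uvw$ and $uv'w$ with the common side $uw$ by a side $vv'$. If one of the four other sides is an integer, say $uv$, then translate the side $uv'$ to $v$. The triangle $vv'w$ is then a translate of $uv'w$. Suppose none of the four is an integer. If $v$ and $v'$ have the same index, use $\infty$. If they have different indices $i,j$, use a constant matrix whose label contains those indices of $u$ and $w$ that are not in $\{i,j\}$. Thus the complex algebra is a relation algebra.

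We check that the product of non-empty clopen sets $a\subseteq\Omega_{ij}$ and $b\subseteq\Omega_{jk}$ is clopen. If $i=j$ or $j=k$, it is a finite union of translates of $a$ or of $b$, or else all of $\Omega_{ik}$. Otherwise, membership in $a$ and in $b$ depends only on the entries in some finite window $W\times W$. If $i=k$, then $a;b$ contains $\infty$ and all but finitely many integers. If $i,j,k$ are distinct, then membership in $a;b$ depends only on the same window. This is because witnesses $A\in a$ and $B\in b$ can be filled outside the window with labels containing $k$ and $i$ respectively.

The subidentity atoms are $e_i=\{0\}\subseteq\Omega_{ii}$. All the rectangles $e_i;1;e_j=\Omega_{ij}$ are non-zero, so $\f S$ is simple. The singletons of integers are functional, and their sum in $\f S$ is $\Omega_{ii}$.
\end{proof}

For a label $c$, put $[c]_{ij}=\{A\in\Omega_{ij}:A(0,0)=c\}$, and put $e_i'=\Omega_{ii}\setminus\{0\}$. The elements $e_i$, $e_i'$ and $[c]_{ij}$ are the atoms of a finite subalgebra $\f N$ of $\f S$. Indeed, $e_i';e_i'=\Omega_{ii}$ and $e_i';[c]_{ij}=\Omega_{ij}$. The product $[c]_{ij};[c']_{ji}$ is $\Omega_{ii}$ if $c=c'$, and $e_i'$ otherwise. For distinct $i,j,k$, the product $[c]_{ij};[c']_{jk}$ is the sum of the $[c'']_{ik}$ for which $c,c',c''$ is covered.

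We shall need slightly more than the fact that $\f N$ is not in $\CRA$.

\begin{df}
Let $\f M$ be a finite simple relation algebra with subidentity atoms $e_1,\dots,e_n$. An \emph{$\f M$-pattern} in a simple relation algebra consists of disjoint non-zero subidentity elements $d_1,\dots,d_n$ and, for $i\ne j$, a partition of $d_i;1;d_j$ into possibly zero elements $\hat\alpha$, indexed by the atoms $\alpha\le e_i;1;e_j$. The map $\alpha\mapsto\hat\alpha$ must preserve converse. For atoms on three distinct indices, $(\hat\alpha;\hat\beta)\cdot\hat\gamma\ne0$ must imply $\gamma\le\alpha;\beta$.
\end{df}

\begin{lm}[Counting Lemma]\label{L:count}
There is no $\f N$-pattern in a simple atomic measurable algebra.
\end{lm}

\begin{proof}
Suppose there is one. Choose an atom below each $d_i$, identify it with $i$, and take a fractional scaffold modulo the trivial system on these nine atoms. The components of stars are now single atoms. The pattern gives each atom in $A_{ij}$, for $i\neq j$, a label, which is also the label of its converse. For distinct $i,j,k$, let $p_{ij}^k$ be the value of $\mu_i$ on the characteristic function of
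\[\{\sigma:\text{the label of $\sigma_j$ contains $k$}\}.\]
Then $\sum_k p_{ij}^k=2$. If $\sigma$ at $i$ is linked to $\tau$ at $j$, then $\tau_i=\sigma_j\cv$, and the labels of $\sigma_j,\tau_k,\sigma_k$ form a covered triple. The definition of a fractional scaffold therefore gives
\[p_{ij}^k=p_{ji}^k\qquad\text{and}\qquad 1-p_{ij}^k-p_{ik}^j\le p_{jk}^i.\]
Summing over all sets $\{i,j,k\}$ yields $84=\binom93\le2\binom92=72$.
\end{proof}

\begin{theorem}\label{T:proper}
The finite algebra $\f N$ is in $\MRA$ but not in $\CRA$. The measurable algebra $\f S$ is not embeddable into any atomic measurable relation algebra.
\end{theorem}

\begin{proof}
If $\f N$ were in $\CRA$, it would embed into a simple atomic measurable algebra, and the embedding would give an $\f N$-pattern.
\end{proof}

\section{The three inclusions are undecidable}

A \emph{tile set} is a finite non-empty set $T$ with two binary relations, horizontal and vertical matching. A \emph{tiling} is a map $\theta\colon\Z^2\to T$ such that $\theta(a,b)$ always matches $\theta(a+1,b)$ horizontally and $\theta(a,b+1)$ vertically. It is undecidable whether a tile set has a tiling \cite{be}. Call $T$ \emph{good} if each of its tiles occurs in some tiling.

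We shall associate with $T$ a finite algebra $\f B$ that describes many overlapping complete graphs, called lines. Each line has two options: it may carry a tiling, or it may carry a pattern that is impossible in the smaller of our two varieties. The second option places $\f B$ in the larger variety for every $T$. The first makes $\f B$ representable when $T$ is good. The construction is arranged so that both options give the same algebra $\f B$.

Fix $T$ and a number $n\ge4$, and call $1,\dots,n$ \emph{sorts}. Let $F$ be a vector space over $\mathbb F_2$ with a basis vector $b_{ij}=b_{ji}$ for each pair of distinct sorts, and put $b_{ii}=0$. A \emph{colour} is a triple $(\{i,j\},\phi,t)$, where $i,j$ are sorts, possibly equal, and $\phi\in F$ is its \emph{weight}. The last component is as follows.
\begin{itemize}
\item If one sort is in $\{1,2\}$ and the other in $\{3,4\}$, then $t$ is a tile.
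\item If $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, then $t\in\{+,-,0\}$. The value $+$ means that the end of even sort is a \emph{successor} of the end of odd sort, and $-$ means the reverse.
\item Otherwise $t=0$.
\end{itemize}

We consider undirected loopless graphs whose vertices have sorts, and whose edges have colours for the sorts of their ends. An edge or a triangle is \emph{proper} if its vertices have distinct sorts. The weight of a triangle is the sum of the weights of its sides. From now on, a \emph{graph} is required to satisfy three conditions.
\begin{enumerate}
\item[(G1)] Improper triangles have weight $0$.
\item[(G2)] A proper triangle with sorts $i,j,k$ has weight $0$ or $b_{ij}+b_{jk}+b_{ik}$. It is said to be of \emph{kind} $0$ or of \emph{kind} $1$ accordingly.
\item[(G3)] Let $uu'v$ be a triangle of kind $0$ in which $u'$ is a successor of $u$, and the sides $uv$ and $u'v$ carry tiles. Then the first tile matches the second: horizontally if $u$ has sort $1$ or $2$, and vertically otherwise.
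\end{enumerate}
In the \emph{restricted version} of the construction, triangles of kind $1$ are not allowed. Everything below applies to both versions unless stated otherwise.

A \emph{model of kind $\varepsilon$} is a non-empty complete graph whose proper triangles are all of kind $\varepsilon$, and in which every vertex has infinitely many neighbours in each colour involving its sort.

\begin{lm}\label{L:models}
If $T$ is good, there is a model of kind $0$. In the unrestricted version, there is always a model of kind $1$.
\end{lm}

\begin{proof}
For kind $1$, use the vertices $(i,m,\psi)$, where $i$ is the sort, $m\in\N$ and $\psi\in F$. Give the edge from $(i,m,\psi)$ to $(j,m',\psi')$ the weight $\psi+\psi'+b_{ij}$. Its last component is term $m+m'$ of a sequence listing each value available for $\{i,j\}$ infinitely often.

For kind $0$, take finitely many tilings that together use all tiles, and let $\theta_0,\theta_1,\dots$ list each of their translates infinitely often. Use infinitely many copies of each tuple $(i,m,a,\psi)$, where $a\in\Z$ and $a\equiv i\pmod 2$. An edge to a copy of $(j,m',a',\psi')$ has weight $\psi+\psi'$. For the sorts $\{1,2\}$ and $\{3,4\}$, the second vertex is a successor of the first just when $m'=m$ and $a'=a+1$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, the tile is $\theta_{m+m'}(a,a')$.
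\end{proof}

\begin{df}
A \emph{space} consists of a set $S$ of \emph{names}, pairwise disjoint graphs $Z_s$ for $s\in S$, and a \emph{status} $\st(z,p)$ for each $z\in Z_s$ and each name $p\ne s$. A status is either the word ``on'' or a set of colours involving the sort of $z$. The \emph{line} $\ell(s,p)$ is the set of $z\in Z_s$ with $\st(z,p)=\text{on}$. Lines must be complete graphs. If $z\in Z_s\setminus\ell(s,p)$ is joined to a vertex of $\ell(s,p)$ in colour $c$, then $c$ must belong to $\st(z,p)$.
\end{df}

The elements of a space are its names and its vertices; names have sort $0$. Put $\pi z=s$ for $z\in Z_s$, and $\pi s=s$. Every subset closed under $\pi$ is a subspace. The \emph{type} $\tp(u,v)$ is the isomorphism type of the subspace $\{u,v,\pi u,\pi v\}$ with $u$ and $v$ marked. A triple $(a,b,c)$ of types is \emph{consistent} if
\begin{equation}\label{Eq:wit}
a=\tp(u,w),\qquad b=\tp(w,v),\qquad c=\tp(u,v)
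\end{equation}
for some $u,v,w$ in some space. There are finitely many types, and consistency can be decided by inspecting the spaces with at most six elements. A space is \emph{saturated} if it realizes every type, and if for every consistent $(a,b,c)$, each pair $(u,v)$ of type $c$ has a \emph{witness} $w$ satisfying \eqref{Eq:wit}.

\begin{lm}[Saturation Lemma]\label{L:sat}
If there is a model $M$ of either kind, then there is a countable saturated space.
\end{lm}

\begin{proof}
Starting from a single name, we build a chain of finite spaces, each a subspace of the next. In each of them, every line will embed into $M$. Also, every status $\st(z,p)$ other than ``on'' will be \emph{exactly} the set of colours joining $z$ to $\ell(\pi z,p)$. The statuses are thus determined by the graphs and the lines. The graphs $Z_s$ will grow by two kinds of move.
\begin{enumerate}
\item[(A)] Take a set $Q\subseteq Z_s$ that is a line or has at most two elements, and possibly add to $Q$ one vertex joined to none of its members. Map $Q$ injectively into $M$, preserving sorts and existing edges. Add copies of finitely many other vertices of $M$. Among $Q$ and the new vertices, copy from $M$ some of the edges that have a new end.
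\item[(B)] Add one vertex, joined to at most two old vertices.
\end{enumerate}
The triangles created by (A) are copies of triangles of $M$. To \emph{supply} a vertex $z$ with a set $C$ of colours on a line $\ell\subseteq Q$ is to do the following in a move (A) in which $z$ is new or belongs to $Q$. For each $c\in C$, add a new $c$-neighbour of $z$, put it on $\ell$, and join it to $z$ and to all other vertices of $\ell$.

Suppose a witness is demanded for $(u,v)$ and $(a,b,c)$. Take a space showing that $(a,b,c)$ is consistent; it prescribes the properties of $w$. If $w$ is one of $u,v,\pi u,\pi v$, a witness exists already. Otherwise, up to symmetry, there are three cases.

\emph{Case 1: $\pi w$ differs from $\pi u$ and $\pi v$.} Add a new name $s$. For each $p\in\{\pi u,\pi v\}$, let $Q=\{u,v\}\cap Z_p$. Put the prescribed members of $Q$ on $\ell(p,s)$, and in one move (A) supply the others with their prescribed statuses on this line. If $w$ is a name, then $s$ is the witness. Otherwise add $w$ as the first vertex of $Z_s$. For each $p\in\{\pi u,\pi v\}$, either put $w$ on $\ell(s,p)$ or supply it with its prescribed status on that line, using $Q=\{w\}$.

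\emph{Case 2: $\pi w=\pi u=\pi v$.} Add $w$ by a move (B), with the prescribed edges and on no line. A triangle created in this way satisfies (G1)--(G3), by consistency.

\emph{Case 3: $\pi w=\pi u=s$ and $\pi v=p\ne s$.} What is prescribed is the sort of $w$, the edge or non-edge $uw$, and $\st(w,p)$. Write $\ell=\ell(s,p)$.

Suppose $w$ is to be on $\ell$. If $u\notin\ell$ and $uw$ is to be an edge, then its colour belongs to $\st(u,p)$, so a witness exists already by exactness. Otherwise add $w$ to $\ell$ by a move (A) with $Q=\ell$, giving $uw$ its prescribed colour if $u\in\ell$.

Suppose instead that $w$ is to have a set $C$ as its status. If $u\in\ell$ and $uw$ is to be an edge, then its colour is in $C$. In one move (A) with $Q=\ell$, add $w$, join it to $u$ in this colour and to no other old vertex, and supply it with $C$. Otherwise add $w$ by a move (B), joined at most to $u$, and then supply it with $C$, using $Q=\ell\cup\{w\}$.

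In all cases, a vertex added to an old line is joined to no old vertex outside that line. Hence the old statuses remain exact, and we define all new statuses by exactness. Arrange the construction so that each demand is treated infinitely often. The union then has all the required witnesses. It also realizes every type. Indeed, any space can be enlarged by a name whose graph, lines and statuses are all empty. So a pair of any given type can be found by starting at a name and taking witnesses twice.
\end{proof}

We now add the patterns. Call finite simple relation algebras $\f M_0$ and $\f M_1$ \emph{companions} if they have the same Boolean part, converse, subidentity atoms $e_1,\dots,e_n$ and rectangles $e_i;1;e_j$, and if their products of atoms $\alpha\le e_i;1;e_j$ and $\beta\le e_j;1;e_k$ agree unless $i,j,k$ are distinct. Fix two companions, and put $e_0=1$.

\begin{df}
The atoms of the finite algebra $\f B=\f B(T)$ are the following pairs $(a,\alpha)$. The first component is a type $\tp(u,v)$, say with sorts $i,j$. If $uv$ is a proper edge, or if $u=v$ is a vertex, then $\alpha$ is any atom below $e_i;1;e_j$. Otherwise $\alpha=e_i;1;e_j$. Converse is componentwise, and the identity atoms are the pairs $(\tp(u,u),e_i)$. Finally,
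\[(c,\gamma)\le(a,\alpha);(b,\beta)\quad\text{if and only if}\quad(a,b,c)\text{ is consistent and }\gamma\cdot(\alpha;\beta)\ne0.\]
Here $\alpha;\beta$ is computed in $\f M_1$ if $a,b,c$ are the sides of a triangle of kind $1$, and in $\f M_0$ otherwise.
\end{df}

The algebra $\f B$ is computable from $T$. To embed it into a matrix algebra, we need an extension of one companion in which the products of the other can be imitated, one triangle at a time. A \emph{permutation of $e_i$} is an element $g$ with $g;g\cv=g\cv;g=e_i$.

\begin{df}
A \emph{host} for $\f M_\varepsilon$ is a complete simple measurable extension $\f A$ of $\f M_\varepsilon$, together with countable groups $\Gamma_i$ of permutations of $e_i$, for $1\le i\le n$, that satisfy two conditions.
\begin{enumerate}
\item[(H1)] $\sum\Gamma_i=e_i;1;e_i$, and the members of $\Gamma_i$ commute with the atoms of $\f M_\varepsilon$ below $e_i;1;e_i$.
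\item[(H2)] For each set $J$ of three sorts there are $h_{ij}\in\Gamma_i$, for distinct $i,j\in J$, such that
\[(h_{ij};\alpha;h_{ji}\cv);(h_{jk};\beta;h_{kj}\cv)=h_{ik};\delta;h_{ki}\cv\]
whenever $\{i,j,k\}=J$ and $\delta$ is the product in $\f M_{1-\varepsilon}$ of atoms $\alpha\le e_i;1;e_j$ and $\beta\le e_j;1;e_k$.
\end{enumerate}
\end{df}

\begin{lm}[Embedding Lemma]\label{L:emb}
If there is a model of kind $\varepsilon$, and $\f A$ is a host for $\f M_\varepsilon$, then $\f B$ is embeddable into a matrix algebra $\f A[U]$.
\end{lm}

\begin{proof}
Let $U$ be the space built from the model in Lemma~\ref{L:sat}. For $u$ of sort $i$ put $e_u=e_i$, and put $\Gamma_u=\Gamma_i$ if $i\neq0$. Following the moves of that construction, we assign an element $g_{uv}\in\Gamma_u$ to each ordered edge $(u,v)$. We maintain the condition that, within each line, $g_{uv}$ depends only on $u$.

In a move (A), the values on the edges within $Q$ have the form $g_{uv}=g_u$. Choose $g_u$ arbitrarily where it is not yet determined, and use the same formula for the new edges. This maintains the condition, since a line begins with at most two vertices and grows only in moves (A) in which it is included in $Q$.

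Consider a move (B) that creates a proper triangle. At each of its vertices, at most one value is already fixed. We can therefore choose the new values so that, for some elements $g_z\in\Gamma_z$ and each side $(z,z')$ with sorts $i,j$,
\begin{equation}\label{Eq:gauge}
g_{zz'}=\begin{cases}g_z&\text{if the triangle is of kind }\varepsilon,\\ g_z;h_{ij}&\text{if it is of kind }1-\varepsilon.\end{cases}
\end{equation}
The proper triangles created by (A) are of kind $\varepsilon$, so every proper triangle of $U$ satisfies \eqref{Eq:gauge}. In the other moves (B), use identity elements, with one exception. When a demand in Case 2 for a pair $u\ne v$ requires edges $uw$ and $wv$, let $g_{uw}$ run through all of $\Gamma_u$ as the demand is repeated.

Put $\alpha_{uv}=g_{uv};\alpha;g_{vu}\cv$ if $uv$ is a proper edge, and $\alpha_{uv}=\alpha$ otherwise. Map $(a,\alpha)$ to the matrix with entry $\alpha_{uv}$ at each pair $(u,v)$ of type $a$, and $0$ elsewhere. These matrices are non-zero and partition the unit, and converse and the identity element are preserved. For relative multiplication, take a consistent triple $(a,b,c)$ and a pair $(u,v)$ of type $c$. We must show that
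\begin{equation}\label{Eq:prod}
\textstyle\sum_w\alpha_{uw};\beta_{wv}=\sum\{\gamma_{uv}:(c,\gamma)\le(a,\alpha);(b,\beta)\},
\end{equation}
where $w$ ranges over the non-empty set of witnesses.

If one of $a,b$ is neither an identity type nor a proper edge, then $\alpha$ or $\beta$ is a whole rectangle, and both sides of \eqref{Eq:prod} are $e_u;1;e_v$. Assume this is not so. If two of $u,v,w$ coincide, then \eqref{Eq:prod} follows from the commutation in (H1), because the companions agree on the product concerned. If $uvw$ is a proper triangle, it follows from \eqref{Eq:gauge} and (H2). In the remaining case $uw$ and $wv$ are proper edges, $u\ne v$, and $uv$ is not a proper edge. The right side is then $e_u;1;e_v$. So is the left side, since it is above $\sum_{g\in\Gamma_u}g;\alpha;\beta=e_u;1;e_v$.
\end{proof}

The next lemma goes in the other direction. It uses measurability only to find one function between distinct names. That function selects a line in each graph $Z_s$ with $s$ in its domain.

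\begin{lm}[Decoding Lemma]\label{L:dec}
Suppose that $T$ has no tiling and that $\f B$ is a subalgebra of a measurable relation algebra $\f C$. Then $\f B$ comes from the unrestricted version, and some simple relativization of $\f C$ to an equivalence element has an $\f M_1$-pattern.
\end{lm}

\begin{proof}
A property of types determines an element of $\f B$, namely the sum of the atoms whose types have the property. Let $\varpi$ be the element for ``$u$ is a vertex and $v=\pi u$'', let $\lambda$ be the element for ``$\st(u,v)=\text{on}$'', and let $\kappa_c$ be the element for ``$uv$ is an edge of colour $c$''. Let $s_i$ be the identity atom of sort $i$. The definition of consistency gives
\begin{equation}\label{Eq:laws}
\varpi\cv;\varpi\le s_0,\qquad 0\ne s_0;\di;s_0\le\varpi\cv;\lambda,\qquad \kappa_c\le\varpi;\varpi\cv,\qquad s_i;\lambda\le\kappa_c;\lambda,
\end{equation}
where in the last inequality $c$ involves the sort $i$. Since lines are complete graphs, every atom of $\f B$ below $(\varpi;\varpi\cv)\cdot(\lambda;\lambda\cv)$ has the type of an edge or the identity type of a vertex.

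There is a non-zero functional element $f\le s_0;\di;s_0$ in $\f C$. To find it, take measurable atoms $x,y\le s_0$ with $x;\di;y\ne0$. If $G_y$ is trivial, let $f=x;\di;y$; otherwise take $f\in G_y\setminus\{y\}$. The element $\rho=\varpi;f$ is also functional. Let $d$ be the domain of $\rho\cdot\lambda$, and put
\[E=d;\varpi;\varpi\cv;d.\]
By \eqref{Eq:laws}, $d\ne0$ and $E$ is an equivalence element with domain $d$. Since $\rho$ is functional, $d;\rho=\rho\cdot\lambda$. From $d\le\rho;\rho\cv$ we get $d;\varpi\le d;\rho;f\cv$, and hence
\[E\le(d;\rho);(d;\rho)\cv\le\lambda;\lambda\cv.\]
Thus only edges and identity types of vertices meet $E$.

We claim that
\begin{equation}\label{Eq:full}
(x;\kappa_c)\cdot E\ne0\quad\text{whenever $0\ne x\le d\cdot s_i$ and $c$ involves $i$.}
\end{equation}
Indeed, $0\ne x;\rho\le s_i;\lambda\le\kappa_c;\lambda$, so $r=(\kappa_c;x;\rho)\cdot\lambda$ is non-zero by the cycle law. As $\kappa_c;\varpi\le\varpi$, we have $r\le\rho\cdot\lambda$, and therefore $d;r=r$. It follows that $d;\kappa_c;x\ne0$. The converse of this element is below both $x;\kappa_c$ and $E$.

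Let $\f D$ be the relativization of $\f C$ to $E;x;E$, for some atom $x\le d$. It is simple, and \eqref{Eq:full} continues to hold in it. In particular, all the sorts $1,\dots,n$ occur in $\f D$. Work in the perfect extension of $\f D$, which is simple and atomic. Each of its atoms inherits a pair $(a,\alpha)$ from $\f B$, and hence a weight; identity types are given weight $0$. Its triangles satisfy (G1)--(G3). The weights of the four faces of a tetrahedron sum to $0$.

We show that all proper triangles are of the same kind. First fix three sorts. Two triangles of these sorts with a common side are faces of a tetrahedron whose other faces are improper, so they have the same weight. Any two composable atoms are sides of a triangle, so the same holds for two triangles with a common vertex. By simplicity, any two vertices of two of the three sorts lie in a common triangle of these sorts. The kind therefore depends only on the sorts. Next take a tetrahedron with any four distinct sorts. The vectors $b_{ij}$ are independent, so each side lies in an even number of faces of kind $1$. Hence all four faces are of the same kind, and the assertion follows.

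Suppose the common kind is $0$. By \eqref{Eq:full}, there are subidentity atoms $x_0,x_1,\dots$ of alternating sorts $1,2$, with atoms $h_m\le x_m;1;x_{m+1}$ leading to successors. Likewise there are $y_0,y_1,\dots$ of alternating sorts $3,4$, with atoms $v_l\le y_l;1;y_{l+1}$ leading to successors. Choose atoms $t_{m,l}\le x_m;1;y_l$ such that
\[t_{m+1,l}\le h_m\cv;t_{m,l}\qquad\text{and}\qquad t_{m,l+1}\le t_{m,l};v_l.\]
This is immediate along the two axes. Given three corners of a square, we have $t_{m,l}\le(h_m;t_{m+1,l})\cdot(t_{m,l+1};v_l\cv)$, so \eqref{Eq:am} provides the fourth. By (G3), the tiles on these atoms tile a quadrant, and by compactness $T$ has a tiling.

The common kind is therefore $1$. The second components $\alpha$ of the atoms of $\f B$ now define an $\f M_1$-pattern in $\f D$.
\end{proof}

It remains to choose companions for each inclusion.

\begin{theorem}[Reduction Theorem]\label{T:red}
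Let $(\mathsf V,\mathsf W)$ be one of the pairs
\[(\RRA,\CRA),\qquad(\CRA,\MRA),\qquad(\MRA,\RA).\]
From a tile set $T$ one can compute a finite algebra $\f B(T)$ with the following properties.
\begin{enumerate}
\item[(i)] If $T$ is good, then $\f B(T)$ is a simple representable relation algebra.
\item[(ii)] If $T$ has no tiling, then $\f B(T)\notin\mathsf V$.
\item[(iii)] For the first two pairs, $\f B(T)$ is always a simple member of $\mathsf W$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each pair we give companions such that $\f M_0$ has as a host the algebra of all relations on a set. Then (i) follows from Lemmas \ref{L:models}, \ref{L:emb} and \ref{L:matrix}. For the first two pairs we use the unrestricted version and also give a host for $\f M_1$, atomic in the first case. Then (iii) follows from the same lemmas.

\emph{The pair $(\RRA,\CRA)$.} Let $n=5$. In \cite[Section 5]{ag}, and more generally in \cite[Sections 3 and 4]{agn}, a simple group relation algebra $\f M_0$ is constructed on five copies $G_i$ of $\Z_2^3$. Its multiplication is then shifted by cosets to give a non-representable measurable relation algebra $\f M_1$. This means that $\f M_0$ is a finite measurable set algebra, and that the product in $\f M_1$ of atoms $\alpha\le e_i;1;e_j$ and $\beta\le e_j;1;e_k$ is $c_{ijk};\alpha;\beta$, computed in $\f M_0$. Here $c_{ijk}$ is a fixed element of $G_i$, which can be taken to be $e_i$ if two indices coincide. The two algebras are therefore companions.

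As hosts, take the algebra of all relations on the base of $\f M_0$, and $\f M_1$ itself. In both cases let $\Gamma_i=G_i$. For (H2), order $J$ as $i,j,k$, put $h_{ik}=c_{ijk}$, and let the other five elements be identities. The groups have exponent two, so the equation in (H2) holds for this order. It follows for the other orders by the cycle law, since the translations permute the atoms.

If $\f B(T)$ is representable, we may take $\f C$ in Lemma~\ref{L:dec} to be the algebra of all subsets of an equivalence relation. If $T$ has no tiling, we obtain an $\f M_1$-pattern in the algebra of all relations on a set. Choosing one point in each $d_i$ gives a scaffold of $\f M_1$, contrary to Theorem~\ref{T:known}(iii).

\emph{The pair $(\CRA,\MRA)$.} Let $n=9$ and $\f M_1=\f N$. Obtain $\f M_0$ from $\f N$ by making each product $[c]_{ij};[c']_{jk}$, with $i,j,k$ distinct, the whole rectangle. Property (ii) follows from the Decoding and Counting Lemmas.

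Take disjoint countably infinite sets $X_1,\dots,X_9$, and label the pairs from different sets generically. That is, every assignment of labels from a prospective point of $X_i$ to finitely many points outside $X_i$ is to be realized infinitely often. This represents $\f M_0$. Given $J=\{i,j,k\}$, there is a second labelling, of $X_i\cup X_j\cup X_k$, that is generic subject to all triples being covered. It can be built one point at a time, giving each unprescribed pair a label that contains the third index. Its relations compose on the three distinct indices as in $\f N$. On any two of the three sets it is generic without restriction, and hence isomorphic to the first labelling by a back-and-forth argument. These three isomorphisms give the six permutations required by (H2). Let $\Gamma_i$ be a countable transitive group of permutations of $X_i$ containing all those needed for the various $J$. Permutations commute with the identity and diversity relations on $X_i$, so we have a host for $\f M_0$.

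As a host for $\f M_1$, take the completion of $\f S$, with $\Gamma_i=\Z$. For (H2), choose the two elements at each index of $J$ to be different. It then suffices to see that $[c]_{ij};g;[c']_{jk}=\Omega_{ik}$ for $g\ne0$. Take a matrix $A$ with $A(0,0)=c$ whose other entries contain $k$, and a matrix $B$ with $B(g,0)=c'$ whose other entries contain $i$. Then $A;B=\Omega_{ik}$, as required.

\emph{The pair $(\MRA,\RA)$.} Let $n=4$ and use the restricted version. Take both companions, and the host, to be the algebra of all relations on four points, with trivial groups $\Gamma_i$. Property (ii) is part of the Decoding Lemma.
\end{proof}

\begin{theorem}\label{T:main}
Let $(\mathsf V,\mathsf W)$ be one of $(\RRA,\CRA)$, $(\CRA,\MRA)$ and $(\MRA,\RA)$, and let $\mathsf K$ be any class with $\RRA\subseteq\mathsf K\subseteq\mathsf V$. There is no algorithm that, given a finite simple member of $\mathsf W$, decides whether it belongs to $\mathsf K$.
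\end{theorem}

\begin{proof}
Suppose there is one. Given $T$, compute $\f B(T')$ for each non-empty subset $T'$ of $T$, and discard the algebras that are not simple relation algebras. The others are in $\mathsf W$, so the algorithm applies to them. If $T$ has a tiling, then the tiles used in it form a good set $T'$, and $\f B(T')$ is a simple member of $\mathsf K$. If $T$ has no tiling, then no $\f B(T')$ is in $\mathsf K$. We could therefore decide whether $T$ has a tiling.
\end{proof}

\begin{cor}
For $\mathsf K$ and $\mathsf W$ as in Theorem~\ref{T:main}, no finite set of first-order or higher-order sentences defines $\mathsf K$ within $\mathsf W$, even on finite algebras. In particular, $\CRA$ is not finitely axiomatizable over $\MRA$, and no class between $\RRA$ and $\MRA$ is finitely axiomatizable.
\end{cor}

\begin{proof}
The truth of such a sentence in a finite algebra is decidable.
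\end{proof}

Corollary~\ref{C:vars} concerns axiomatizations over $\RA$, and the algebras constructed here are not integral. This leaves two questions open.

\begin{prb}
Can $\CRA$ be axiomatized over $\MRA$ by an infinite set of equations in finitely many variables?
\end{prb}

\begin{prb}
Does Theorem~\ref{T:main} remain true for finite integral algebras?
\end{prb}

\end{document}
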